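\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\xb{\bar x}
\def\ub{\bar u}
\def\Mh{\hat M}
\def\FF{{\cal F}}
\def\nn#1{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{The $Zb\bar b$ Vertex and New Physics:\\
Sign and Maximal Size of General Loop Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-loop shift of the $Zb\bar b$ couplings due to any number of
scalars and fermions, in any representations and with arbitrary mixing. At zero
momentum transfer the shift is exactly a sum of isospin differences with
positive weights, so its sign obeys the same rule as tree-level $b$-$b'$ mixing.
We then bound its magnitude in terms of the total Yukawa coupling, the lightest
masses in the loop and the size of the electroweak-breaking mass terms. The bound
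does not grow with the number of fields or their isospin, and its fermion-mixing
and scalar-mixing coefficients are both optimal. The dependence on $M_Z$ is
controlled to all orders. As a result, any measured shift that comes from such
loops implies an upper limit on the mass of the lightest particle in them.
\end{abstract}

\section{The (lingering) $Zb\bar b$ problem}

The $R_b$ excess of the mid-1990s has gone away, but the forward-backward
asymmetry of the $b$ quark still disagrees with the Standard Model. Let us
normalize the couplings as
\be
\frac{e}{\sin\theta_W\cos\theta_W}\,Z_\mu\,\bar b\gamma^\mu
\left(g^b_LP_L+g^b_RP_R\right)b ,
\ee
so that $g=I_3-Q\sin^2\theta_W$ at tree level. A global fit \cite{deBlas} gives
\be
\delta g^b_R=0.016\pm0.006,\qquad \delta g^b_L=0.002\pm0.001 ,
\label{fit}
\ee
with a correlation of $0.9$. A second solution, with $g^b_R$ reversed in sign,
has recently been excluded using LHC data, assuming that dimension-six operators
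dominate \cite{Dermisek}. Since
$\delta R_b/R_b\simeq-3.56\,\delta g^b_L+0.645\,\delta g^b_R$ \cite{BBCLN},
it is a negative $\delta g^b_L$ or a positive $\delta g^b_R$ that raises $R_b$.

Quark mixing can produce such shifts at tree level \cite{BBCLN,CTW}. For loops,
the model-independent analysis goes back to Bamert {\it et al.}\ \cite{BBCLN},
summarized by Cline \cite{Cline}. They found the sign and size of the effect of
one fermion and one scalar, and of mixed states in certain limits: degenerate
masses, heavy fermions or heavy scalars. Since then the vertex has been computed
for extended Higgs sectors \cite{Higgs} and for generic field content
\cite{BG,ACFM}. The generic results are sums over mass eigenstates of terms of
both signs, whose divergences cancel only in the total, and they have to be
evaluated model by model. Dispersive sum rules relate the corresponding
dimension-six operators to differences of cross sections \cite{GW}, and have been
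used to fix one-loop signs of Higgs and four-fermion operators \cite{GMO}.

To our knowledge, this work does not tell us how large the shift can be when the
field content is left free. Could many particles, large multiplets or a clever
mass texture do much better than the simple models? We will show that they
cannot. The main results are the exact formula (\ref{master}), which gives the
sign, the bound (\ref{bound}), which gives the size, and eq.~(\ref{pole}), which
takes both to the $Z$ pole.

\section{General Loop Effects}

\subsection{Arbitrary $Z$ couplings}

Consider any number of fermions $f_i$ and scalars $\phi_\alpha$, with
\be
{\cal L}\supset-\Big(\bar f_LMf_R+\sum_{i,\alpha}y_{i\alpha}\,
\bar f_{Ri}\,\phi_\alpha^\dagger\, b_L+{\rm h.c.}\Big)-\phi^\dagger M_\phi^2\,\phi .
\label{lag}
\ee
All expectation values have been absorbed into the mass matrices. We write $m_f$
for the smallest singular value of the square matrix $M$, and $m_\phi^2$ for the
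smallest eigenvalue of $M_\phi^2$. Both are taken to be positive; massless
particles are obtained as limits. The $Z$ charges of $f_L$, $f_R$ and $\phi$ are
Hermitian matrices $G_L$, $G_R$ and $G_\phi$, each of the form
$I_3-Q\sin^2\theta_W$.\footnote{Majorana fermions ($M=M^T$, $G_L=-G_R^T$) and
real scalars ($G_\phi=-G_\phi^T$) are included, since the Feynman rules along the
open fermion line are the same.}

We neglect $m_b$, assume that $b$ does not mix at tree level, and compute the
vertex correction of order $y^2$, exactly in the masses. Graphs with internal
gauge bosons and the universal oblique corrections are not included. We write $g$
for $g^b_L$. Everything applies to $g^b_R$ after exchanging $L$ and $R$.

It is useful to regard $y$ as a vector in the space of pairs $(f_i,\phi_\alpha)$.
The indices include color, so that $|y|^2=\sum|y_{i\alpha}|^2$ generalizes the
factor $y^2n_c$ of ref.~\cite{Cline}. Gauge invariance of the Yukawa coupling
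says that
\be
(G_R+G_\phi)\,y=g\,y ,
\label{inv}
\ee
and similarly for $I_3$ and $Q$ separately.

The $Z$ can attach to the fermion, to the scalar or to an external leg. Go to the
mass basis, let $x$ be the total Feynman parameter of the fermion lines, and let
$u$ divide the parameter of the two lines that meet the $Z$. With $\xb=1-x$ and
$\ub=1-u$, define
\begin{align}
H_{i\alpha}&=x\,m_i^2+\xb\,m_\alpha^2,\nonumber\\
\Lambda_f&=uH_{i\alpha}+\ub H_{j\alpha}-x^2u\ub\,q^2,\qquad
\Lambda_\phi=uH_{i\alpha}+\ub H_{i\beta}-\xb^2u\ub\,q^2 .
\end{align}
In terms of the shifted loop momentum $\ell$, and between massless spinors, the
numerator $\slashed k'\gamma^\mu\slashed k$ of the first graph becomes
$[(2-d)\ell^2/d+x^2u\ub q^2]\gamma^\mu$. The numerator
$\slashed k\,(p+p'-2k)^\mu$ of the second becomes $-2\ell^2\gamma^\mu/d$. This
gives the standard result (compare refs.~\cite{BBCLN,ACFM})
\begin{align}
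16\pi^2\delta g(q^2)={}&\sum y^*_{j\alpha}y_{i\alpha}\int x\,dx\,du
\left[(G_R)_{ji}\Big(L-1-\ln\Lambda_f+\frac{x^2u\ub q^2}{\Lambda_f}\Big)
+(G_L)_{ji}\frac{m_im_j}{\Lambda_f}\right]\nonumber\\
&+\sum y^*_{i\beta}y_{i\alpha}(G_\phi)_{\beta\alpha}\int\xb\,dx\,du\,
(L-\ln\Lambda_\phi)\nonumber\\
&-g\sum|y_{i\alpha}|^2\int\xb\,dx\,(L-\ln H_{i\alpha}),
\label{graphs}
\end{align}
where $L$ is the ultraviolet pole and the $x$ and $u$ integrals run from 0 to 1.

\subsection{Loops as quark mixing}

At $q^2=0$ the three lines of eq.~(\ref{graphs}) combine into something much
simpler. Arrange the fermions as $(f_R,f_L)$ and define
\be
\Mh=\begin{pmatrix}0&M^\dagger\\ M&0\end{pmatrix},\qquad
I_f=\begin{pmatrix}I_{3R}&0\\0&I_{3L}\end{pmatrix},\qquad
Y=\begin{pmatrix}y\\0\end{pmatrix}.
\ee
Let $I_\phi$ be the matrix $I_3$ of the scalars. On the space of pairs, put
\be
R=\big(s+x\Mh^2+\xb M_\phi^2\big)^{-1},\qquad K=(\sqrt s+\Mh)R,\qquad
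\psi=KY,\qquad \Delta=I_f+I_\phi-I_3^b .
\ee
Thus $\Delta$ is the isospin of the pair minus that of the $b$ quark. Then, for
all masses and mixings,
\be
\boxed{\;\delta g(0)=\frac1{16\pi^2}\int_0^1x\,dx\int_0^\infty ds\;
\psi^\dagger\Delta\,\psi\;}
\label{master}
\ee

To derive this, take $H=xm_i^2+\xb m^2$ with any $m^2>0$. The derivative of
$x\xb(L-\ln H)$ integrates to zero, and $\xb\,dH/dx=m_i^2-H$. Hence
\be
\int\xb\,dx\,(L-\ln H)=\int x\,dx\,\Big(L-1-\ln H+\frac{m_i^2}{H}\Big).
\label{parts}
\ee
We use this with $m^2=um_\alpha^2+\ub m_\beta^2$ in the second line of
eq.~(\ref{graphs}), and with $m^2=m_\alpha^2$ in the third. Both lines then have
the form of the first, with $G_R$ and $G_L$ replaced by $G_\phi$ in one case and
by $-g$ in the other. Next, for $\Lambda=uH+\ub H'$,
\begin{align}
\int\frac{du}{\Lambda}&=\int_0^\infty\frac{ds}{(s+H)(s+H')},\nonumber\\
\int du\,(-1-\ln\Lambda)&=\lim_{s_0\to\infty}
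\left[\int_0^{s_0}\frac{s\,ds}{(s+H)(s+H')}-\ln s_0\right].
\end{align}
The denominators now factorize, and the sums over mass eigenstates become matrix
products. The result is
\be
16\pi^2\delta g(0)=\lim_{s_0\to\infty}\left[\tfrac12(L-\ln s_0)\,
y^\dagger(G_R+G_\phi-g)y+\int x\,dx\int_0^{s_0}ds\;
\psi^\dagger(G_f+G_\phi-g)\psi\right],
\ee
where $G_f={\rm diag}(G_R,G_L)$. The first term vanishes by eq.~(\ref{inv}). The
mass matrices conserve electric charge, so $\psi$ has the same charge as $b$, and
$G_f+G_\phi-g$ acts on it as $\Delta$. Finally $\Delta Y=0$, so the integrand
falls at least as fast as $1/s^2$. This proves eq.~(\ref{master}).

The formula has a simple interpretation. The vector $\psi$ is the light-front
wave function for $b\to f\phi$, with $s$ the squared transverse momentum and $x$
the momentum fraction of the scalar. Writing a charge as a sum over such Fock
components is an old idea \cite{LF}. The derivation above shows that it holds for
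the nonconserved $Z$ current with arbitrary mixing, with no extra terms.

\subsection{The sign}

Decomposing $\psi$ into eigenvectors of $\Delta$ turns eq.~(\ref{master}) into
\be
\delta g(0)=\sum_{I\ne I_3^b}(I-I_3^b)\,P_I,\qquad P_I\ge0 ,
\ee
where $P_I$ is the probability of finding the $b$ quark as a pair with total
$I_3=I$. This is the formula for $b$-$b'$ mixing, with the pair in place of $b'$
and $P_I$ in place of $\sin^2\theta$.

The only pairs that occur are those which can be reached by mass mixing from a
pair that couples to $b$, counting both chiralities of the fermion. If all of
them have $I\ge I_3^b$, then $\delta g(0)\ge0$ whatever the masses and mixing
angles. If all have $I\le I_3^b$, then $\delta g(0)\le0$. In particular,
\begin{align}
\delta g^b_L(0)<0&\quad\hbox{requires a pair with}\quad I_3^f+I_3^\phi\le-1,\nonumber\\
\delta g^b_R(0)>0&\quad\hbox{requires a pair with}\quad I_3^f+I_3^\phi\ge+\tfrac12 .
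\end{align}
These are the conditions found in ref.~\cite{BBCLN} for raising $R_b$ by small
$b$-$b'$ mixing. We see that they govern the loops as well.

As a check, take one fermion and one scalar. Only the lower block of $\psi$ has
$\Delta\neq0$, and we recover the result of refs.~\cite{BBCLN,Cline},
\be
\delta g(0)=\frac{|y|^2}{16\pi^2}(I_{3L}-I_{3R})\,\FF(m_f^2/m_\phi^2),\qquad
\FF(z)=\int_0^1\frac{zx\,dx}{zx+\xb}=\frac z{z-1}-\frac{z\ln z}{(z-1)^2}.
\ee
For a massless fermion and two scalars of masses $m_{1,2}$, of which only the
flavor state $\phi_1$ couples to $b$, we find\footnote{This limit is printed in
ref.~\cite{Cline} with a different prefactor and argument. The sign obtained here
agrees with the conclusion drawn there for top squark mixing.}
\be
\delta g(0)=\frac{|y|^2}{64\pi^2}\sin^22\theta_\phi\,(I_3^{\phi_2}-I_3^{\phi_1})
\left[\frac{m_1^2+m_2^2}{2(m_1^2-m_2^2)}\ln\frac{m_1^2}{m_2^2}-1\right].
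\ee

\section{The Largest Possible Shift}

\subsection{A bound for any field content}

We measure electroweak breaking in the loop by two operator norms (largest
singular values),
\be
\epsilon=2\,\|I_{3L}M-MI_{3R}\|,\qquad \mu^2=2\,\|[I_\phi,M_\phi^2]\| .
\ee
Mass terms that conserve $I_3$ drop out of both. If only doublets have
expectation values, $M=M_0+M_++M_-$, where $M_\pm$ changes $I_3$ by $\pm\frac12$.
Then $\epsilon=\|M_+-M_-\|=\|M_++M_-\|$, because the two matrices are related, up
to a phase, by the rotation $e^{i\pi I_3}$. With one doublet, $\epsilon$ is
therefore $174$ GeV times the largest singular value of the Higgs Yukawa matrix
of the $f_i$. In the same way, a trilinear scalar coupling $A$ gives
$\mu^2=A\times174$ GeV.

Let $D=xm_f^2+\xb m_\phi^2$ and define
\begin{align}
\delta_f&=\frac{|y|^2\epsilon^2}{32\pi^2}\int_0^1\frac{x\,dx}{D}
=\frac{|y|^2}{32\pi^2}\,\frac{\epsilon^2}{m_f^2}\,\FF(m_f^2/m_\phi^2),\nonumber\\
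\delta_\phi&=\frac{|y|^2\mu^4}{192\pi^2}\int_0^1\frac{\xb^3\,dx}{D^2}.
\end{align}
Our main result is that every model of the form (\ref{lag}) satisfies
\be
\boxed{\;|\delta g(0)|\le\Big(\sqrt{\delta_f}+\sqrt{\delta_\phi}\Big)^2\;}
\label{bound}
\ee
If the fermions that couple directly to $b$ all have the same $I_3$, as in the
cases considered in ref.~\cite{Cline}, this improves to
\be
|\delta g(0)|\le\delta_f+\delta_\phi .
\label{bound2}
\ee
There is no expansion in $\epsilon$ or $\mu^2$ here. The number of fields enters
only through $|y|^2$, which also multiplies the divergent wave function
renormalization of $b$, and so cannot be very large in a perturbative theory.

The derivation rests on the quantization of isospin. Every eigenvalue of $\Delta$
is a multiple of $\frac12$, so $|\Delta|\le2\Delta^2$. With the norm
\be
\nn{\chi}^2=\frac1{8\pi^2}\int_0^1x\,dx\int_0^\infty ds\;\chi^\dagger\chi ,
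\ee
eq.~(\ref{master}) gives $|\delta g(0)|\le\nn{\Delta\psi}^2$. Moreover
$\Delta Y=0$ implies
\be
\Delta\psi=[I_f,K]Y+[I_\phi,K]Y .
\ee
We show below that
\be
\nn{[I_f,K]Y}^2\le\delta_f,\qquad \nn{[I_\phi,K]Y}^2\le\delta_\phi ,
\label{two}
\ee
and eq.~(\ref{bound}) then follows from the triangle inequality.

If $Y$ is an eigenvector of $I_f$, it is also one of $I_\phi$. Subtracting the
eigenvalues, we can write $\Delta=\Delta_f+\Delta_\phi$, where each term
annihilates $Y$ and has eigenvalues that are multiples of $\frac12$. We then have
$\Delta_f\psi=[I_f,K]Y$ and $\Delta_\phi\psi=[I_\phi,K]Y$. Applying the argument
to the two terms separately gives eq.~(\ref{bound2}).

\subsection{Fermion mixing}

Both $I_f$ and $K$ commute with $M_\phi^2$. Different scalar mass eigenstates
therefore contribute orthogonal vectors to $[I_f,K]Y$, and it is enough to treat
one of them, of mass $m_\alpha\ge m_\phi$. Put $a=s+\xb m_\alpha^2$ and
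\be
T=\big(\sqrt a+i\sqrt x\,\Mh\big)^{-1}=\big(\sqrt a-i\sqrt x\,\Mh\big)R .
\ee
The vector $[I_f,R]Y$ lies in the upper block and $[I_f,\Mh R]Y$ in the lower, so
they are orthogonal. Since $xs\le a$,
\begin{align}
x\,\big|[I_f,K]Y\big|^2&=xs\,\big|[I_f,R]Y\big|^2+x\,\big|[I_f,\Mh R]Y\big|^2\nonumber\\
&\le a\,\big|[I_f,R]Y\big|^2+x\,\big|[I_f,\Mh R]Y\big|^2=\big|[I_f,T]Y\big|^2 .
\end{align}
The point of this step is that $T^{-1}$ is linear in $\Mh$, so that
\be
[I_f,T]=-i\sqrt x\;T\,[I_f,\Mh]\,T
\ee
contains no factor that grows with the heavy masses. Now
$\|[I_f,\Mh]\|=\epsilon/2$ and $\|T\|^2\le1/(a+xm_f^2)\le1/(s+D)$. Summing over
the scalars, we get
\be
\big|[I_f,K]Y\big|^2\le\frac{\epsilon^2|y|^2}{4(s+D)^2}.
\ee
Integration over $s$ and $x$ gives the first inequality of eq.~(\ref{two}).

\subsection{Scalar mixing}

For the other commutator we have
\be
[I_\phi,K]Y=-\xb\,(\sqrt s+\Mh)\,R\,[I_\phi,M_\phi^2]\,R\,Y .
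\ee
This time different fermion mass eigenstates contribute orthogonal vectors. Let
$y_i$ be the part of $y$ with fermion mass $m_i$, and let
$D_i=xm_i^2+\xb m_\phi^2$. On this subspace $\|R\|\le1/(s+D_i)$. The factor
$\sqrt s+\Mh$ acts on a vector in the upper block, and multiplies its squared
length by $s+m_i^2$. Therefore
\begin{align}
\nn{[I_\phi,K]Y}^2&\le\frac{\mu^4}{32\pi^2}\sum_i|y_i|^2\int x\xb^2dx
\int_0^\infty\frac{(s+m_i^2)\,ds}{(s+D_i)^4}\nonumber\\
&=\frac{\mu^4}{192\pi^2}\sum_i|y_i|^2\int x\xb^2dx
\left(\frac1{D_i^2}+\frac{2m_i^2}{D_i^3}\right)
=\frac{\mu^4}{192\pi^2}\sum_i|y_i|^2\int\frac{\xb^3dx}{D_i^2}.
\label{scal}
\end{align}
The last equality is eq.~(\ref{parts}) differentiated twice with respect to
$m^2$. Since $D_i\ge D$, the second inequality of eq.~(\ref{two}) follows.

\subsection{Models that reach the bound}

Let $f_1$ be a vectorlike weak singlet, coupled to $b$ through a scalar $\phi_1$.
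For $b_L$ the scalar is the lower member of a doublet, and for $b_R$ it is a
singlet. Add a vectorlike doublet whose member $f_2$ has the same charge and
color as $f_1$. Depending on its hypercharge, $f_2$ has $I_3=\pm\frac12$. All new
fields are taken to be odd under a $Z_2$ symmetry, so that $b$ does not mix with
them. Choose the two bare masses to be equal and the two Higgs couplings to be
opposite:
\be
M=m_f\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},
\qquad \epsilon=m_f\sin\theta .
\ee
Then $M^\dagger M=m_f^2$. The only component of $\psi$ with $\Delta\ne0$ has
magnitude $|y|\epsilon/(s+D)$, and eq.~(\ref{master}) gives
\be
\delta g(0)=\pm\delta_f .
\ee
Smaller values are obtained by reducing $\theta$. So when $\mu=0$ and
$\epsilon\le m_f$, the set of shifts that can be obtained with any field content
is exactly the interval $[-\delta_f,\delta_f]$. This holds for either chirality
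of $b$ and for every ratio $m_f/m_\phi$. No enlargement of the model does better
than one singlet and one doublet.

To test the scalar term, let $\phi_1$ mix through a trilinear coupling with a
scalar $\phi_2$ whose $I_3$ differs from its own by $\pm\frac12$, with the same
sign as above. For $b_R$ this is a member of a doublet. For $b_L$ it is a singlet
or the lowest member of a triplet. Take
\be
M_\phi^2=\begin{pmatrix}m_\phi^2+\mu^2&\mu^2\\ \mu^2&m_\phi^2+\mu^2\end{pmatrix},
\ee
whose eigenvalues are $m_\phi^2$ and $m_\phi^2+2\mu^2$. The elements of $R$ are
\be
R_{21}=\frac{-\xb\mu^2}{(s+D)(s+D+2\xb\mu^2)},\qquad
R_{11}=\frac{s+D+\xb\mu^2}{(s+D)(s+D+2\xb\mu^2)} .
\ee
Using $\xb\mu^2\le D\mu^2/m_\phi^2$ and the integral in eq.~(\ref{scal}), we find
\be
\delta g(0)=\pm(\delta_f+\delta_\phi)\left[1+O(\mu^2/m_\phi^2)\right].
\ee
Thus neither coefficient in eq.~(\ref{bound2}) can be lowered. In the same limit,
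eq.~(\ref{bound}) is within a factor of two of the true maximum for a completely
general $y$, because it never exceeds $2(\delta_f+\delta_\phi)$.

\subsection{Going to the $Z$ pole}

For heavy vectorlike particles one cannot simply ignore $M_Z$. The shift
$\delta g(0)$ is of order $\epsilon^2/m^2$, and the correction is of order
$M_Z^2/m^2$. Fortunately the correction has a positivity property of its own. For
$0<q^2<4\min(m_f^2,m_\phi^2)$,
\be
\delta g(q^2)=\delta g(0)+\frac{|y|^2}{16\pi^2}
\left(w_f\,\bar g_f+w_\phi\,\bar g_\phi\right).
\label{pole}
\ee
Here $\bar g_f$ lies between the smallest and largest $Z$ charges of the fermions
in the loop, $\bar g_\phi$ does the same for the scalars, and
\be
0\le w_f\le\frac{q^2/6}{1-q^2/4m_f^2}\int_0^1\frac{x^2(3-x)\,dx}{D},\qquad
0\le w_\phi\le\frac{q^2/6}{1-q^2/4m_\phi^2}\int_0^1\frac{\xb^3\,dx}{D}.
\label{ws}
\ee

To see this, expand eq.~(\ref{graphs}) in $q^2$. The series converges in the
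stated range, because $u\ub\le\frac14$. With $\Lambda=uH+\ub H'$, the coefficient
of $q^{2n}$ for $n\ge1$ contains
\be
G_R:\ \Big(1+\frac1n\Big)\frac{(x^2u\ub)^n}{\Lambda^n},\qquad
G_L:\ m_im_j\frac{(x^2u\ub)^n}{\Lambda^{n+1}},\qquad
G_\phi:\ \frac1n\,\frac{(\xb^2u\ub)^n}{\Lambda^n}.
\ee
Feynman's formula, followed by a beta function integral over $s$, shows that for
$1\le r\le2n+1$
\be
\int\frac{(u\ub)^n\,du}{\Lambda^r}=\frac{(n!)^2}{(r-1)!\,(2n+1-r)!}
\int_0^\infty\frac{s^{2n+1-r}\,ds}{(s+H)^{n+1}(s+H')^{n+1}} .
\ee
Each term is therefore an integral, with positive weight, of the expectation
value of $G_f$ or $G_\phi$ in the vector $R^{n+1}Y$ or $\Mh R^{n+1}Y$. This
proves eq.~(\ref{pole}), with $w_f$ and $w_\phi$ the values obtained by replacing
the charge matrices by 1.

After this replacement the sums are diagonal in the mass basis. Let
$c_n=(n!)^2/(2n+1)!$, and let $\langle\cdots\rangle$ be the average with weights
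$|y_{i\alpha}|^2/|y|^2$. Then
\be
w_f=\sum_{n\ge1}\frac{c_nq^{2n}}n
\left\langle\int\frac{x^{2n}(2n+1-x)\,dx}{H_{i\alpha}^n}\right\rangle,\qquad
w_\phi=\sum_{n\ge1}\frac{c_nq^{2n}}n
\left\langle\int\frac{\xb^{2n+1}dx}{H_{i\alpha}^n}\right\rangle .
\ee
In $w_f$ we have removed the factor $m_i^2$ by integrating the derivative of
$x^{2n+1}\xb/H^n$, which gives
\be
n\int\frac{x^{2n+1}m_i^2\,dx}{H^{n+1}}=\int\frac{x^{2n}\,[2n+1-(n+2)x]\,dx}{H^n}.
\ee
Both series now increase when $H_{i\alpha}$ is replaced by $D$. We also have
$c_{n+1}/c_n<\frac14$, $(2n+3-x)/(2n+1-x)\le(n+1)/n$, $x^2/D\le1/m_f^2$ and
$\xb^2/D\le1/m_\phi^2$. The ratio of successive terms is thus at most
$q^2/4m_f^2$ in the first series and $q^2/4m_\phi^2$ in the second. Summing the
geometric series gives eq.~(\ref{ws}).

The leading terms of eq.~(\ref{ws}) are attained when all the masses equal $m_f$
and $m_\phi$. If the $Z$ charges in the loop have the same sign as $\delta g(0)$,
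that sign survives at the pole. Otherwise eq.~(\ref{ws}) says how large
$\delta g(0)$ must be to guarantee it.

\section{Applications}

\subsection{How heavy can the new particles be?}

Suppose that every particle in the loop has mass at least $m>M_Z/2$, and a $Z$
charge no larger than $g_{\rm max}$ in magnitude. Using $D\ge m^2$ in
eqs.~(\ref{bound}) and (\ref{ws}), we obtain
\be
|\delta g(M_Z^2)|\le\frac{|y|^2}{64\pi^2m^2}\left[
\Big(\epsilon+\frac{\mu^2}{\sqrt{12}\,m}\Big)^2
+\frac{2\,g_{\rm max}M_Z^2}{3\,(1-M_Z^2/4m^2)}\right].
\label{ceiling}
\ee
A given shift therefore implies an upper limit on the lightest mass. Table 1
lists this limit when the couplings are bounded by a common number $\lambda$:
\be
|y|\le\lambda,\qquad \epsilon\le\lambda\times174\ {\rm GeV},\qquad
\mu^2\le\lambda m\times174\ {\rm GeV},\qquad g_{\rm max}\le1 .
\label{lam}
\ee
For $\lambda=2$, a loop explanation of the central value of $\delta g^b_R$ in
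eq.~(\ref{fit}) needs a particle below 290 GeV, however many fields are added.

\begin{table}[ht]
\begin{center}
\caption{Upper limit in TeV on the lightest mass in the loop, from
eqs.~(\ref{ceiling}) and (\ref{lam}), rounded upward.}
\vspace{0.3cm}
\begin{tabular}{|c|c|c|c|}
\hline
$\lambda$ & $|\delta g|=0.016$ & $|\delta g|=10^{-3}$ & $|\delta g|=10^{-4}$\\
\hline
1 & 0.08 & 0.30 & 0.95\\
2 & 0.29 & 1.2 & 3.7\\
3 & 0.64 & 2.6 & 8.1\\
\hline
\end{tabular}
\end{center}
\end{table}

One might try to evade this by keeping the colored particles heavy and making
their colorless partners light. When the colored particles are the fermions,
little is gained. Since $\FF\le1$ and $\int dx/D^2=1/(m_f^2m_\phi^2)$,
\be
|\delta g(0)|\le\frac{|y|^2}{32\pi^2m_f^2}
\Big(\epsilon+\frac{\mu^2}{\sqrt6\,m_\phi}\Big)^2 .
\ee
For $m_f\ge1$ TeV, $|y|\le2$, and $\epsilon$ and $\mu^2/m_\phi$ no larger than
348 GeV, this is below $0.0031$, no matter how light the scalars are.

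\subsection{$t$-$t'$ mixing}

Eq.~(\ref{master}) also covers the leading effect of top quark mixing. In the
limit of vanishing gauge couplings \cite{Barbieri}, the scalar is the massless
charged Goldstone boson and the $f_i$ are the quarks of charge $\frac23$. Explicit
loop functions for this case are given in ref.~\cite{AFS}. We take one Higgs
doublet, with $v=246$ GeV, allow any number of $t'$ quarks, and neglect mixing
with $u$ and $c$.

Since $b_L$ is massless and unmixed, the doublet $(t_L,b_L)$ can couple only to
right-handed singlets of charge $\frac23$. The same coupling gives both the
Goldstone vertex and the $t_L$ row of $M$. Up to a phase, then,
$y=\sqrt2\,M^\dagger e/v$, where $e$ is the unit vector along the flavor state
$t_L$. The Goldstone boson has the same $I_3$ as $b_L$, so $\Delta=I_f$.

Suppose that no quark of charge $\frac23$ has negative $I_3$. Every component of
$\psi$ then makes a nonnegative contribution, and we may keep only the one along
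$e$, which has $\Delta=\frac12$. This component is
\be
\frac{\sqrt2}v\,e^\dagger\frac{MM^\dagger}{s+xMM^\dagger}\,e
\ \ge\ \frac{\sqrt2}v\,\frac{m_f^2}{s+xm_f^2}.
\ee
Inserting it in eq.~(\ref{master}), the total correction obeys
\be
\delta g^b_L\ge\frac{m_f^2}{16\pi^2v^2}.
\ee
The right side is the Standard Model value with $m_t$ replaced by the lightest
mass. For a single light $t'$ with $V_{t'b}=1$, this reproduces the leading term
of the maximal effect found in ref.~\cite{Cline}. If the top quark is the
lightest state, no number of such partners can increase $R_b$ at this order. An
increase requires a $t'$ with $I_3<0$, and hence a quark of charge $\frac53$.

\section{Summary}

At $q^2=0$, a loop of scalars and fermions acts on the $Zb\bar b$ vertex just as
quark mixing does, with the pair $f\phi$ playing the part of the exotic quark.
The isospin rules for the sign, previously read off from special limits, thus
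hold for any masses and any number of fields. The magnitude obeys the bound
(\ref{bound}), which is independent of the field content, and the correction from
finite $M_Z$ is an average of internal $Z$ charges with bounded positive weights.
Nothing in these arguments is special to the $b$ quark, so they apply to the
other light quarks and to the leptons as well.

For fermion mixing with $\epsilon\le m_f$ we have found the exact maximum, and
for scalar mixing the optimal coefficient. The bound remains valid when
$\epsilon>m_f$ or when $\mu^2$ is comparable to $m_\phi^2$, but we have not found
the maximum there. Nor have we removed the possible factor of two when both kinds
of mixing are present and $y$ is completely general. Loops of new vector bosons
would need a separate treatment.

\begin{thebibliography}{99}
\bibitem{deBlas} J.~de Blas {\it et al.}, JHEP {\bf 12}, 135 (2016),
arXiv:1608.01509.
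\bibitem{Dermisek} R.~Dermisek, K.~Hermanek, M.A.~Hernandez Ojeda, T.~Lee and
N.~McGinnis, arXiv:2611.26324.
\bibitem{BBCLN} P.~Bamert, C.P.~Burgess, J.M.~Cline, D.~London and E.~Nardi,
{\em Phys. Rev.} D {\bf 54}, 4275 (1996), hep-ph/9602438.
\bibitem{CTW} D.~Choudhury, T.M.P.~Tait and C.E.M.~Wagner, {\em Phys. Rev.} D
{\bf 65}, 053002 (2002).
\bibitem{Cline} J.M.~Cline, ``$R_b$ and New Physics: A Comprehensive Analysis,''
hep-ph/9609327.
\bibitem{Higgs} H.E.~Haber and H.E.~Logan, {\em Phys. Rev.} D {\bf 62}, 015011
(2000); D.~Fontes, L.~Lavoura, J.C.~Rom\~ao and J.P.~Silva, arXiv:1910.11886.
\bibitem{BG} J.~Brod and M.~Gorbahn, arXiv:1903.05116.
\bibitem{ACFM} P.~Arnan, A.~Crivellin, M.~Fedele and F.~Mescia, arXiv:1904.05890.
\bibitem{GW} J.~Gu and L.-T.~Wang, arXiv:2008.07551.
\bibitem{GMO} G.~Guedes, M.~McCullough and P.~Olgoso, arXiv:2612.06402.
\bibitem{LF} S.D.~Drell and T.-M.~Yan, {\em Phys. Rev. Lett.} {\bf 24}, 181
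(1970); S.J.~Brodsky and S.D.~Drell, {\em Phys. Rev.} D {\bf 22}, 2236 (1980);
S.J.~Brodsky, D.S.~Hwang, B.-Q.~Ma and I.~Schmidt, {\em Nucl. Phys.} B {\bf 593},
311 (2001).
\bibitem{Barbieri} R.~Barbieri, M.~Beccaria, P.~Ciafaloni, G.~Curci and
A.~Vicer\'e, {\em Phys. Lett.} B {\bf 288}, 95 (1992).
\bibitem{AFS} C.~Anastasiou, E.~Furlan and J.~Santiago, {\em Phys. Rev.} D
{\bf 79}, 075003 (2009).
\end{thebibliography}

\end{document}
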